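\documentclass[11pt,onecolumn,draftclsnofoot]{IEEEtran}
\usepackage{amsmath,amssymb,cite}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\def\tr{{\rm tr}}
\def\E{{\rm E}}
\def\I{{\mathcal I}}
\def\bA{{\bf A}}
\def\bB{{\bf B}}
\def\bC{{\bf C}}
\def\bG{{\bf G}}
\def\bH{{\bf H}}
\def\bI{{\bf I}}
\def\bM{{\bf M}}
\def\bP{{\bf P}}
\def\bx{{\bf x}}
\def\by{{\bf y}}
\def\bz{{\bf z}}
\def\bTheta{{\bf \Theta}}

\begin{document}

\title{An Elementary Proof of the Asymptotic Mutual Information Formula for MIMO Multi-Hop Relay Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A chain of multi-antenna relays is considered, with correlated Rayleigh fading on every hop, a linear precoder at every transmitter, and noise at the destination only. Fawaz, Zarifi, Debbah and Gesbert obtained the almost sure limit of its end-to-end mutual information by means of free probability. A short, self-contained proof of their formula is given, which uses no limit theorem of random matrix theory. By the Cauchy--Binet formula and convexity, the determinant defining the mutual information is within a polynomial factor of its mean. The mean is an explicit sum, which is evaluated by comparing sums of Bernoulli variables with a Poisson variable. The limiting spectra need not have compact support. The same proof shows that the formula is accurate at every finite size, up to a number of bits that is logarithmic in the smallest array size and independent of the signal-to-noise ratio, the correlations and the precoders.
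\end{abstract}

\section{Introduction}\label{sec:intro}

When a signal is forwarded by a succession of linear multiple-input multiple-output (MIMO) relays, the end-to-end channel is a product of random and deterministic matrices. For large arrays, the mutual information per antenna of such a channel approaches a deterministic value. This value was found in \cite[Theorem~1]{FZDG} for any number of hops, Kronecker correlation and general precoders.

The proof in \cite{FZDG} builds on the analysis of concatenated channels in \cite{Mueller}. It imports the almost sure asymptotic freeness of Wishart-type and deterministic matrices \cite{HiaiPetz}, the multiplicativity of the S-transform, and the Mar\v{c}enko--Pastur law. These give the derivative of the limit with respect to the signal-to-noise ratio (SNR), and the formula is then checked to be a primitive. Later treatments work with resolvents. In \cite{HCD}, single-hop deterministic equivalents obtained by the Stieltjes transform method were iterated to handle uncorrelated noisy relay chains and correlated double-scattering channels. In \cite{ZhangSong,Zhuang}, products of two correlated Gaussian factors were analyzed in finer detail, including their fluctuations.

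A separate line of work starts from the expected determinant. In \cite{ShinLee,ZCL}, expansions in principal minors were used to upper-bound the ergodic capacity of correlated or double-scattering channels, and \cite{ZCL} also derived a lower bound by convexity. The first step of our proof is closest to these bounds. Gaussian determinants were compared with their means through convexity in \cite{Barvinok}, and for i.i.d.\ MIMO channels such a comparison was made through concentration of the spectral measure in \cite{CGE}. Minors, in the form of exterior powers, are also a standard tool for Gaussian matrix products \cite{HaninPaouris}. In \cite{AJ}, logarithmic potentials of free convolutions were computed from expected characteristic polynomials, using a large deviation principle for permutations. Finally, in \cite{JKM} the coefficients of real-rooted polynomials and of their Hadamard products were estimated by viewing them as probabilities for tilted sums of Bernoulli variables. Our second step uses the same representation.

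In this paper, we show that the expansion in minors is by itself enough to prove the exact formula of \cite{FZDG}. The proof rests on two short lemmas. The first says that each hop multiplies every coefficient of the characteristic polynomial by a known constant and by a convex combination of normalized squared Gaussian determinants. Such a combination is rarely very large or very small, whatever its weights. The second gives two bounds on the point probabilities of a Bernoulli sum. The fixed-point equations of \cite{FZDG} then express that $N+1$ Bernoulli sums, one for each level of an $N$-hop chain, have a common mean. No freeness, resolvent estimate, concentration-of-measure theorem or integration over the SNR is needed, and the eigenvalue distribution of the end-to-end channel is never determined. Since both lemmas are non-asymptotic, a finite-size error bound comes with the proof. The result of \cite{FZDG} on optimal precoding directions is proved there independently of the limit formula and is not revisited.

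The paper is structured as follows. Section~\ref{sec:model} describes the model. Section~\ref{sec:main} states the results and compares the hypotheses with those of \cite{FZDG}. Section~\ref{sec:appl} gives two applications and Section~\ref{sec:concl} concludes. The whole proof of the limit formula is contained in Appendices~\ref{ap:lemmas} and~\ref{ap:main}, and Appendix~\ref{ap:compl} proves the complementary statements.

\section{System Model}\label{sec:model}

\emph{Notation:} We write $\log$ for the binary and $\ln$ for the natural logarithm, $\bA^H$ for the conjugate transpose, and $\|\bA\|_F$ for the Frobenius norm. For a positive semi-definite matrix $\bA$, the $r$-th elementary symmetric polynomial of the eigenvalues is denoted by $\sigma_r(\bA)$. It equals the sum of the $r\times r$ principal minors of $\bA$, and
\begin{equation}\label{eq:expand}
\det(\bI+v\bA)=\sum_{r\geq 0}v^r\sigma_r(\bA),\qquad \sigma_0(\bA)=1.
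\end{equation}

\subsection{Multi-hop MIMO relay network}

The model is that of \cite{FZDG}. There are $N\geq1$ hops, and level $i\in\{0,\ldots,N\}$ has $k_i$ antennas. Level $0$ is the source and level $N$ the destination. Hop $i$ has channel matrix
\begin{equation}
\bH_i=\bC_{{\rm r},i}^{1/2}\,\bTheta_i\,\bC_{{\rm t},i}^{1/2},\qquad i=1,\ldots,N.
\end{equation}
The correlation matrices $\bC_{{\rm r},i}$ and $\bC_{{\rm t},i}$ are deterministic. The $k_i\times k_{i-1}$ matrices $\bTheta_i$ are independent, with i.i.d.\ circularly-symmetric complex Gaussian entries of variance $a_i/k_{i-1}$, where $a_i>0$.

The data vector $\by_0$ is standard complex Gaussian, and relay $i$ receives $\by_i=\bH_i\bx_{i-1}$. Level $i$ transmits $\bx_i=\bP_i\by_i$, where the deterministic $k_i\times k_i$ precoders satisfy
\begin{equation}\label{eq:power}
\tr(\E[\bx_i\bx_i^H])\leq k_i\mathcal P_i,\qquad i=0,\ldots,N-1.
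\end{equation}
With the conventions $\bC_{{\rm r},0}=\bI$ and $\bP_N=\bC_{{\rm t},N+1}=\bI$, put
\begin{equation}
\bM_i\triangleq\bC_{{\rm t},i+1}^{1/2}\bP_i\bC_{{\rm r},i}^{1/2},\qquad \bA_i\triangleq\bM_i^H\bM_i,\qquad i=0,\ldots,N.
\end{equation}
The destination observes $\bG_N\by_0+\bz$, where $\bz$ is white Gaussian noise of variance $1/\eta$ and
\begin{equation}\label{eq:G}
\bG_0\triangleq\bM_0,\qquad \bG_i\triangleq\bM_i\bTheta_i\bG_{i-1},\qquad i=1,\ldots,N.
\end{equation}

\subsection{Mutual information}

The destination is assumed to know $\bG_N$. The instantaneous mutual information per source antenna is then \cite{Telatar}
\begin{equation}\label{eq:I}
\I=\frac{1}{k_0}\log D,\qquad D\triangleq\det(\bI+\eta\,\bG_N\bG_N^H).
\end{equation}
We write $n\triangleq k_N$ and $k\triangleq\min_i k_i$. Limits refer to a sequence of systems indexed by $n\to\infty$, with $N$, $\eta$, $a_i$ and $\mathcal P_i$ fixed. Nothing is assumed about the joint law of the channels for different $n$.

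\section{Asymptotic Mutual Information}\label{sec:main}

In this section, we state the formula of \cite{FZDG}, discuss its hypotheses, and give its finite-size version.

\begin{theorem}\label{th:main}
In the model of Section~\ref{sec:model}, suppose that for $i=0,\ldots,N$
\begin{itemize}
\item (H1) $k_i/k_N\to\rho_i\in(0,\infty)$;
\item (H2) the empirical eigenvalue distribution of $\bA_i$ converges weakly to the law of a random variable $\Lambda_i$;
\item (H3) $\frac{1}{k_i}\ln\det(\bI+\bA_i)\to\E[\ln(1+\Lambda_i)]<\infty$.
\end{itemize}
Then $\I\to\I_\infty$ almost surely and $\E[\I]\to\I_\infty$, where
\begin{equation}\label{eq:Iinf}
\I_\infty=\frac{1}{\rho_0}\sum_{i=0}^N\rho_i\,\E\left[\log\left(1+\eta\frac{a_{i+1}}{\rho_i}h_i^N\Lambda_i\right)\right]-N\frac{\log e}{\rho_0}\,\eta\prod_{i=0}^Nh_i,
\end{equation}
$a_{N+1}=1$, and $h_0,\ldots,h_N$ solve
\begin{equation}\label{eq:h}
\prod_{j=0}^Nh_j=\rho_i\,\E\left[\frac{h_i^N\Lambda_i}{\frac{\rho_i}{a_{i+1}}+\eta h_i^N\Lambda_i}\right],\qquad i=0,\ldots,N.
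\end{equation}
If no $\Lambda_i$ is almost surely zero (the \emph{non-degenerate} case), then (\ref{eq:h}) has exactly one solution with all $h_i>0$, and this is the solution meant. Otherwise, every non-negative solution gives $\I_\infty=0$.
\end{theorem}

\medskip

\emph{Theorem~\ref{th:main}} is proved in Appendix~\ref{ap:main}.

In place of (H2) and (H3), it is assumed in \cite{FZDG} that $\bA_i$ has a compactly supported limit eigenvalue distribution, with the mode of convergence left unspecified. The next proposition, proved in Appendix~\ref{ap:compl}, shows that nothing is lost by our formulation.

\begin{proposition}\label{pr:hyp}
Suppose that (H1) and (H2) hold.
\begin{itemize}
\item[(a)] If $\tr(\bA_i^{1/2})=O(n)$ for all $i$, then (H3) holds. This is so in particular if $\tr(\bA_i)=O(n)$, or if the $\bM_i$ have bounded operator norms.
\item[(b)] If $\tr(\bC_{{\rm t},N})$ and $\tr(\bC_{{\rm r},N})$ are $O(n)$, as for correlation matrices with unit diagonal, then under the power constraints (\ref{eq:power}) the conclusion of \emph{Theorem~\ref{th:main}} holds without assuming (H3).
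\item[(c)] In the non-degenerate case with all $\E[\ln(1+\Lambda_i)]$ finite, (H3) is necessary for $\I\to\I_\infty$.
\end{itemize}
\end{proposition}

\medskip

Part (a) covers the hypothesis as it is used in \cite{FZDG}. The discussion following Theorem~1 there identifies $\lim\frac1{k_i}\tr(\bA_i)$ with $\E[\Lambda_i]$, and the freeness result \cite[Lemma~2]{FZDG} requires bounded norms. Part (b) covers the weakest reading, namely weak convergence alone, for normalized correlation matrices. Part (c) shows that some control of outlying eigenvalues is unavoidable. For example, take $N=1$, $k_0=k_1=n$, $\bP_0=\bC_{{\rm t},1}=\bI$ and $\bC_{{\rm r},1}={\rm diag}(e^n,1,\ldots,1)$. Both weak limits are point masses at $1$, yet (\ref{eq:as}) and (\ref{eq:excess}) below give $\I\to\I_\infty+\log e$. Compactness of the supports is not needed anywhere.

The proof also gives an error bound for a single system of any size.

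\begin{theorem}\label{th:finite}
Let $k_0,\ldots,k_N\geq1$, $\eta>0$ and the non-zero matrices $\bM_0,\ldots,\bM_N$ be arbitrary. Let $\bar\I$ be given by (\ref{eq:Iinf}) and (\ref{eq:h}) with $\rho_i=k_i/k_N$ and with $\Lambda_i$ drawn from the empirical eigenvalue distribution of $\bA_i$. Then
\begin{equation}\label{eq:finmean}
k_0\left|\E[\I]-\bar\I\right|\leq(2N+1)\log(5k)
\end{equation}
and, for every $s>0$,
\begin{equation}\label{eq:fintail}
\Pr\left\{k_0\left|\I-\bar\I\right|>(2N+1)\log(5k)+s\right\}\leq2^{1-s/2}.
\end{equation}
\end{theorem}

\medskip

\emph{Theorem~\ref{th:finite}} is proved in Appendix~\ref{ap:compl}.

\section{Application to MIMO Communication Scenarios}\label{sec:appl}

\subsection{Uncorrelated multi-hop MIMO}

Let all levels have $k$ antennas, and let $\bM_i=\alpha_i\bI$ with $\alpha_i>0$. By (\ref{eq:h}), the quantity $\xi=\eta a_{i+1}\alpha_i^2h_i^N$ does not depend on $i$, and
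\begin{equation}
\xi(1+\xi)^N=\eta\prod_{i=0}^Na_{i+1}\alpha_i^2,\qquad
\bar\I=\I_\infty=(N+1)\log(1+\xi)-\frac{N\xi}{1+\xi}\log e.
\end{equation}
For $N=1$ this is the classical formula for the square i.i.d.\ Rayleigh channel, recalled in \cite[Section~V-A]{FZDG}. By \emph{Theorem~\ref{th:finite}}, it differs from $\E[\I]$ by at most $(2N+1)\log(5k)/k$ at every SNR.

\subsection{Correlated multi-hop MIMO with optimized precoders}

The bound (\ref{eq:finmean}) does not depend on the precoders, and it remains true when some $\bM_i$ vanishes if we then set $\bar\I=0$. Consequently, precoders that maximize the deterministic quantity $\bar\I$ under (\ref{eq:power}) achieve a total average mutual information $k_0\E[\I]$ within $2(2N+1)\log(5k)$ bits of the best possible one. No bound on their norms has to be imposed.

\section{Conclusion}\label{sec:concl}

The asymptotic mutual information of a correlated multi-hop MIMO channel was derived from the Cauchy--Binet formula, the law of a Gaussian determinant, and two inequalities for Bernoulli sums. The argument identifies the exact condition on the large eigenvalues under which the formula holds in the non-degenerate case, and it gives a uniform finite-size bound. It relies on the product form of the channel and so, like \cite{FZDG}, it does not cover noise at the relays.

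\appendices

\section{Lemmas}\label{ap:lemmas}

This appendix states and then proves the two lemmas on which \emph{Theorem~\ref{th:main}} rests.

\subsection{Statements}

\begin{lemma}\label{lem:hop}
Let $\bM$ be an $m\times m$ matrix and $\bB$ an $m'\times m'$ positive semi-definite matrix, both deterministic. Let $\bTheta$ be $m\times m'$ with i.i.d.\ circularly-symmetric complex Gaussian entries of variance $\nu>0$. For $1\leq r\leq\min(m,m')$, put
\begin{equation}
X=\sigma_r(\bM\bTheta\bB\bTheta^H\bM^H),\qquad \mu=\nu^r\,r!\,\sigma_r(\bM^H\bM)\,\sigma_r(\bB).
\end{equation}
Then $\E[X]=\mu$ and, if $\mu>0$, $\E[X^{-1/2}]\leq\sqrt{\pi r}\,\mu^{-1/2}$.
\end{lemma}

\medskip

\begin{lemma}\label{lem:bern}
Let $S$ be a sum of finitely many independent Bernoulli variables, with mean $t>0$. For integers $r\geq0$, put $p(r)=\Pr\{S=r\}$ and $w(r)=e^{-t}t^r/r!$. Then
\begin{itemize}
\item[(i)] $p(r)\leq e\max(r,1)\,w(r)$ for every $r$;
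\item[(ii)] $p(r)\geq1/(1+2t+2r)$ if $|r-t|\leq1/2$.
\end{itemize}
\end{lemma}

\medskip

The ingredients of both lemmas are classical. The law of a complex Gaussian determinant goes back to \cite{Goodman}. Part (i) of \emph{Lemma~\ref{lem:bern}} is a Chernoff bound. Part (ii) plays the role of Darroch's theorem that the mode of $S$ is close to its mean \cite{Darroch}, and we prove it by the leave-one-out identity familiar from Poisson approximation \cite{Chen}.

\subsection{Proofs of Lemmas}

\noindent\textbf{Proof of \emph{Lemma~\ref{lem:hop}}}

By scaling we may take $\nu=1$. By the singular value decomposition and the bi-unitary invariance of $\bTheta$, we may take $\bM$ and $\bB$ diagonal. The Cauchy--Binet formula, applied to each principal minor, gives
\begin{equation}\label{eq:CB}
X=\sum_{|U|=|V|=r}\alpha_U\,\alpha'_V\,|\det\bTheta_{UV}|^2.
\end{equation}
Here $\bTheta_{UV}$ is the submatrix with rows $U$ and columns $V$, and $\alpha_U,\alpha'_V\geq0$ are the principal minors of $\bM^H\bM$ and of $\bB$. These sum to $\sigma_r(\bM^H\bM)$ and $\sigma_r(\bB)$, respectively.

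Now $|\det\bTheta_{UV}|^2$ is the product of the squared distances of each column from the span of the preceding ones. It is therefore distributed as $g_1\cdots g_r$, where the $g_j$ are independent with densities $x^{j-1}e^{-x}/(j-1)!$. We have
\begin{equation*}
\E[g_j]=j,\qquad \E[g_1^{-1/2}]=\sqrt\pi,\qquad \E[g_j^{-1/2}]\leq\E[g_j^{-1}]^{1/2}=(j-1)^{-1/2}\quad(j\geq2).
\end{equation*}
Thus $Y_{UV}=|\det\bTheta_{UV}|^2/r!$ satisfies $\E[Y_{UV}]=1$ and $\E[Y_{UV}^{-1/2}]\leq\sqrt{\pi r}$. The first relation gives $\E[X]=\mu$. If $\mu>0$, then (\ref{eq:CB}) exhibits $X/\mu$ as a convex combination of the $Y_{UV}$, and the second claim follows from the convexity of $x\mapsto x^{-1/2}$. \hfill$\blacksquare$

\bigskip

\noindent\textbf{Proof of \emph{Lemma~\ref{lem:bern}}}

Write $S=\sum_lB_l$ with $\E[B_l]=\beta_l$, so that $\sum_l\beta_l=t$.

(i) For $z\geq0$,
\begin{equation*}
p(r)z^r\leq\E[z^S]=\prod_l\big(1+\beta_l(z-1)\big)\leq e^{t(z-1)}.
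\end{equation*}
Take $z=r/t$. For $r=0$ this gives $p(0)\leq w(0)$. For $r\geq1$ it gives $p(r)\leq r!\,(e/r)^r\,w(r)\leq e\,r\,w(r)$, because $\ln r!\leq\ln r+\int_1^r\ln x\,dx$.

(ii) Put $S_l=S-B_l$ and $f(x)={\rm sgn}(x-r)$. For integer $x$, the increment $f(x+1)-f(x)$ equals $1$ if $x\in\{r-1,r\}$ and $0$ otherwise. Since $|r-t|\leq1/2$, we have $(S-t)f(S)\geq1/2$ whenever $S\neq r$. Hence, using the independence of $B_l$ and $S_l$,
\begin{align*}
\frac{1-p(r)}{2}&\leq\sum_l\E[(B_l-\beta_l)f(S)]
=\sum_l\beta_l(1-\beta_l)\big(\Pr\{S_l=r\}+\Pr\{S_l=r-1\}\big)\\
&\leq\sum_l\big(\beta_l\Pr\{S=r,\,B_l=0\}+\Pr\{S=r,\,B_l=1\}\big)\leq(t+r)\,p(r).
\end{align*}
Rearranging gives (ii). \hfill$\blacksquare$

\section{Proof of Theorem~\ref{th:main}}\label{ap:main}

The proof has four steps, of which only the last needs (H2) and (H3) as convergence statements.
\begin{enumerate}
\item Replace the determinant $D$ by its mean $Q$.
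\item Estimate $Q$ up to a polynomial factor.
\item Rewrite and solve the equations (\ref{eq:h}).
\item Let the dimensions grow.
\end{enumerate}

\medskip

\begin{itemize}
\item \textbf{First Step: replace $D$ by its mean}
\end{itemize}

Define
\begin{equation}\label{eq:Q}
c=\eta\prod_{i=1}^N\frac{a_i}{k_{i-1}},\qquad q_r=c^r\,(r!)^N\prod_{i=0}^N\sigma_r(\bA_i),\qquad Q=\sum_{r=0}^kq_r.
\end{equation}
Since $\bG_N$ has rank at most $k$, (\ref{eq:expand}) gives $D=\sum_{r=0}^kD_r$ with $D_r=\eta^r\sigma_r(\bG_N\bG_N^H)$, and $D_0=q_0=1$. For $r\geq1$, apply \emph{Lemma~\ref{lem:hop}} for $i=1,\ldots,N$ in turn, conditionally on $\bG_{i-1}$, with $\bM=\bM_i$ and $\bB=\bG_{i-1}\bG_{i-1}^H$. This yields $\E[D_r]=q_r$ and, when $q_r>0$,
\begin{equation*}
\E[(D_r/q_r)^{-1/2}]\leq(\pi k)^{N/2}.
\end{equation*}
(At each hop, the finite negative moment ensures that $\mu>0$ almost surely at the next.) When $q_r=0$, we have $D_r=0$ almost surely. So $D/Q$ is a convex combination of the ratios $D_r/q_r$ with $q_r>0$, and convexity gives once more
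\begin{equation}\label{eq:moments}
\E[D/Q]=1,\qquad\E[(D/Q)^{-1/2}]\leq(\pi k)^{N/2}.
\end{equation}
By the inequalities of Jensen and Markov, applied to both parts of (\ref{eq:moments}),
\begin{equation}\label{eq:step1}
\left|\E\left[\ln\frac DQ\right]\right|\leq N\ln(\pi k),\qquad
\Pr\left\{\left|\ln\frac DQ\right|>N\ln(\pi k)+s\right\}\leq2e^{-s/2}
\end{equation}
for all $s>0$. With $s=\sqrt n$, the Borel--Cantelli lemma shows that
\begin{equation}\label{eq:as}
\frac1n\ln D-\frac1n\ln Q\to0\quad\mbox{almost surely},
\end{equation}
and the expectation of the left side tends to $0$ as well. It remains to prove the deterministic statement
\begin{equation}\label{eq:goal}
\frac1n\ln Q\to J\triangleq(\rho_0\ln2)\,\I_\infty.
\end{equation}

\begin{itemize}
\item \textbf{Second Step: estimate $Q$}
\end{itemize}

Suppose that the positive numbers $t,v_0,\ldots,v_N$ satisfy
\begin{equation}\label{eq:means}
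\tr\big(v_i\bA_i(\bI+v_i\bA_i)^{-1}\big)=t,\qquad i=0,\ldots,N,
\end{equation}
which forces $t<k$. Put
\begin{equation}\label{eq:F}
F=\sum_{i=0}^N\ln\det(\bI+v_i\bA_i)-Nt,\qquad\theta=\frac{c\,t^N}{v_0\cdots v_N}.
\end{equation}
The numbers $p_i(r)=v_i^r\sigma_r(\bA_i)/\det(\bI+v_i\bA_i)$ have generating function $\prod_\lambda\frac{1+zv_i\lambda}{1+v_i\lambda}$, where $\lambda$ runs over the eigenvalues of $\bA_i$. They therefore form the law of a sum of independent Bernoulli variables with means $\frac{v_i\lambda}{1+v_i\lambda}$, and by (\ref{eq:means}) this sum has mean $t$. Substituting $p_i(r)$ and $r!=e^{-t}t^r/w(r)$ into (\ref{eq:Q}) gives the identity
\begin{equation}\label{eq:identity}
Q=e^F\sum_{r=0}^k\theta^r\,p_0(r)\prod_{i=1}^N\frac{p_i(r)}{w(r)}.
\end{equation}
Consider the sum without the factors $\theta^r$. It is at most $(ek)^N$, by \emph{Lemma~\ref{lem:bern}}(i) and $\sum_rp_0(r)\leq1$. It is at least $(5k)^{-(N+1)}$: keep only an integer $r\leq k$ nearest to $t$, and use \emph{Lemma~\ref{lem:bern}}(ii) and $w(r)\leq1$. Therefore
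\begin{equation}\label{eq:step2}
|\ln Q-F|\leq(N+1)\ln(5k)+k\,|\ln\theta|.
\end{equation}

\begin{itemize}
\item \textbf{Third Step: rewrite and solve the equations}
\end{itemize}

Assume the non-degenerate case, and put
\begin{equation}
\psi_i(u)=\rho_i\,\E\left[\frac{u\Lambda_i}{1+u\Lambda_i}\right],\qquad\gamma=\eta\prod_{i=1}^N\frac{a_i}{\rho_{i-1}}.
\end{equation}
Recall that $a_{N+1}=\rho_N=1$. Under the substitution $u_i=\eta a_{i+1}h_i^N/\rho_i$, the relation $\tau=\eta\prod_jh_j$ between positive numbers is equivalent to $\prod_iu_i=\gamma\tau^N$. Hence the positive solutions of (\ref{eq:h}) correspond one-to-one to the positive solutions of
\begin{equation}\label{eq:u}
\psi_i(u_i)=\tau\quad(i=0,\ldots,N),\qquad u_0\cdots u_N=\gamma\,\tau^N,
\end{equation}
and (\ref{eq:Iinf}) becomes
\begin{equation}\label{eq:J}
J=\sum_{i=0}^N\rho_i\,\E[\ln(1+u_i\Lambda_i)]-N\tau.
\end{equation}

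Each $\psi_i$ is a continuous increasing bijection from $(0,\infty)$ onto $(0,\bar\tau_i)$, where $\bar\tau_i=\rho_i\Pr\{\Lambda_i>0\}$, and $u/\psi_i(u)$ is increasing. So the function
\begin{equation*}
\tau\mapsto\psi_0^{-1}(\tau)\prod_{i=1}^N\frac{\psi_i^{-1}(\tau)}{\tau},\qquad0<\tau<\min_i\bar\tau_i,
\end{equation*}
is a product of positive, continuous, strictly increasing factors. The first factor tends to $0$ at the left endpoint, and some factor tends to $\infty$ at the right endpoint. The function thus takes the value $\gamma$ exactly once, and (\ref{eq:u}) has exactly one positive solution.

\medskip

\begin{itemize}
\item \textbf{Fourth Step: let the dimensions grow}
\end{itemize}

Put $\delta_i=\frac1n\ln\det(\bI+\bA_i)-\rho_i\E[\ln(1+\Lambda_i)]$, so that (H3) says $\delta_i\to0$. If $v=v(n)\to u>0$, then by (H1) and (H2)
\begin{equation}\label{eq:logs}
\frac1n\ln\det(\bI+v\bA_i)=\rho_i\,\E[\ln(1+u\Lambda_i)]+\delta_i+o(1).
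\end{equation}
Indeed, $\big|\ln\frac{1+v\lambda}{1+u\lambda}\big|\leq\big|\ln\frac vu\big|$, and $\ln\frac{1+u\lambda}{1+\lambda}$ is a bounded continuous function of $\lambda\geq0$.

\emph{Non-degenerate case.} Take $\tau$ and $u_i$ from (\ref{eq:u}), and set $t=n\tau$. The continuous increasing functions $v\mapsto\frac1n\tr(v\bA_i(\bI+v\bA_i)^{-1})$ converge pointwise to $\psi_i$, and $\psi_i(u_i-\varepsilon)<\tau<\psi_i(u_i+\varepsilon)$ for small $\varepsilon>0$. So for large $n$ the equations (\ref{eq:means}) have solutions $v_i$, and $v_i\to u_i$. Since $cn^N\to\gamma$, the last equation of (\ref{eq:u}) gives $\theta\to1$. Now (\ref{eq:step2}), (\ref{eq:J}) and (\ref{eq:logs}) yield
\begin{equation}\label{eq:excess}
\frac1n\ln Q=\frac Fn+o(1)=J+\sum_{i=0}^N\delta_i+o(1).
\end{equation}
Under (H3), this is (\ref{eq:goal}).

\emph{Degenerate case.} Let $\Lambda_j=0$ almost surely. For any non-negative solution of (\ref{eq:h}), such as the zero vector, equation $j$ gives $\prod_ih_i=0$. Equation $i$ then gives $h_i^N\Lambda_i=0$ almost surely, so $J=0$. Put $\kappa=\eta a_1\cdots a_N$. Since $r!\leq k^r$, we have $q_r\leq\kappa^r\prod_i\sigma_r(\bA_i)$, and so by (\ref{eq:expand})
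\begin{equation}\label{eq:crude}
1\leq Q\leq\prod_{i=0}^N\det(\bI+v_i\bA_i)\quad\mbox{for all $v_i>0$ with }v_0\cdots v_N=\kappa.
\end{equation}
Take $v_j=\kappa\varepsilon^{-N}$ and $v_i=\varepsilon$ for $i\neq j$. By (\ref{eq:logs}) and (H3),
\begin{equation*}
\limsup\frac1n\ln Q\leq\sum_{i\neq j}\rho_i\,\E[\ln(1+\varepsilon\Lambda_i)].
\end{equation*}
The right side tends to $0$ with $\varepsilon$ by dominated convergence. This proves (\ref{eq:goal}) in the remaining case, and with it \emph{Theorem~\ref{th:main}}. \hfill$\blacksquare$

\section{Proofs of Theorem~\ref{th:finite} and Proposition~\ref{pr:hyp}}\label{ap:compl}

\noindent\textbf{Proof of \emph{Theorem~\ref{th:finite}}}

Apply the Third Step to the empirical distributions, with $\rho_i=k_i/n$. Then $v_i=u_i$ and $t=n\tau$ satisfy (\ref{eq:means}) exactly, with $\theta=1$ and $F=(k_0\ln2)\,\bar\I$. Combining (\ref{eq:step1}) with (\ref{eq:step2}) and converting to bits gives (\ref{eq:finmean}) and (\ref{eq:fintail}). \hfill$\blacksquare$

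\bigskip

\noindent\textbf{Proof of \emph{Proposition~\ref{pr:hyp}}}

(a) The empirical means of $\sqrt\lambda$ are bounded, and $\ln(1+\lambda)=o(\sqrt\lambda)$ as $\lambda\to\infty$. So $\ln(1+\lambda)$ is uniformly integrable with respect to the empirical distributions, and (H2) implies (H3). The particular cases follow from $\tr(\bA_i^{1/2})\leq\sqrt{k_i\,\tr(\bA_i)}$.

(b) If some $\bM_i$ vanishes, then $D=Q=1$. This can happen for infinitely many $n$ only in the degenerate case, where the claimed limit is $0$, so such $n$ may be discarded. Put $m_i=\tr(\bA_i)/k_i>0$ and $\bB=\bP_{N-1}\bC_{{\rm r},N-1}^{1/2}$. By \emph{Lemma~\ref{lem:hop}} with $r=1$, the last of the constraints (\ref{eq:power}) reads
\begin{equation*}
\|\bB\|_F^2\prod_{i=0}^{N-2}a_{i+1}m_i\leq k_{N-1}\mathcal P_{N-1}.
\end{equation*}
Let $b_i=1/m_i$ for $i\leq N-2$, $b_{N-1}=\prod_{i=0}^{N-2}m_i$ and $b_N=1$. Then, for some constant $K$,
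\begin{equation}\label{eq:b}
b_0\cdots b_N=1,\qquad\tr\big((b_i\bA_i)^{1/2}\big)\leq Kn,\qquad i=0,\ldots,N.
\end{equation}
For $i\neq N-1$ the bound holds because $\tr(b_i\bA_i)=O(n)$. For $i=N-1$ it follows from the power constraint and the Cauchy--Schwarz inequality for the trace norm, $\tr(\bA_{N-1}^{1/2})\leq\|\bC_{{\rm t},N}^{1/2}\|_F\|\bB\|_F$.

In the non-degenerate case, $\liminf\frac1{k_i}\tr(\bA_i^{1/2})\geq\E[\Lambda_i^{1/2}]>0$. By (\ref{eq:b}), the $b_i$ are then bounded above, and hence also bounded away from zero. So part (a) applies.

In the degenerate case, let $\Lambda_l=0$ almost surely. Every subsequence has a further subsequence along which either $b_l$ is bounded or some $b_i$ tends to $0$. Either way, there is an index $j$ such that the eigenvalue distribution of $b_j\bA_j$ tends to the point mass at $0$. As in part (a), $\frac1n\ln\det(\bI+vb_j\bA_j)\to0$ for each fixed $v>0$. Use (\ref{eq:crude}) with $v_j=\kappa\varepsilon^{-N}b_j$ and $v_i=\varepsilon b_i$ for $i\neq j$. From $\ln(1+x)\leq\sqrt x$ and (\ref{eq:b}), we get $\limsup\frac1n\ln Q\leq NK\sqrt\varepsilon$ along this subsequence, for every $\varepsilon>0$. Hence $\frac1n\ln Q\to0$ along the whole sequence, and the First Step concludes.

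(c) Relations (\ref{eq:as}) and (\ref{eq:excess}) were derived without using $\delta_i\to0$. They show that $\I\to\I_\infty$ forces $\sum_i\delta_i\to0$. Since $\ln(1+\lambda)$ is continuous and non-negative, (H2) gives $\liminf\delta_i\geq0$ for each $i$. So every $\delta_i$ tends to $0$, which is (H3). \hfill$\blacksquare$

\begin{thebibliography}{99}

\bibitem{FZDG} N.~Fawaz, K.~Zarifi, M.~Debbah, and D.~Gesbert, ``Asymptotic capacity and optimal precoding in MIMO multi-hop relay networks,'' arXiv:0906.0037, 2009.

\bibitem{Mueller} R.~R. M\"uller, ``On the asymptotic eigenvalue distribution of concatenated vector-valued fading channels,'' \emph{IEEE Trans. Inf. Theory}, vol.~48, no.~7, 2002.

\bibitem{HiaiPetz} F.~Hiai and D.~Petz, \emph{The Semicircle Law, Free Random Variables and Entropy}. American Mathematical Society, 2000.

\bibitem{HCD} J.~Hoydis, R.~Couillet, and M.~Debbah, ``Iterative deterministic equivalents for the performance analysis of communication systems,'' arXiv:1112.4167, 2011.

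\bibitem{ZhangSong} X.~Zhang and S.~Song, ``Asymptotic mutual information analysis for double-scattering MIMO channels: A new approach by Gaussian tools,'' arXiv:2207.12709, 2022.

\bibitem{Zhuang} Z.~Zhuang, X.~Zhang, D.~Xu, and S.~Song, ``Fundamental limits of two-hop MIMO channels: An asymptotic approach,'' arXiv:2402.03772, 2024.

\bibitem{ShinLee} H.~Shin and J.~H. Lee, ``Capacity of multiple-antenna fading channels: Spatial fading correlation, double scattering, and keyhole,'' \emph{IEEE Trans. Inf. Theory}, vol.~49, no.~10, 2003.

\bibitem{ZCL} Q.~T. Zhang, X.~W. Cui, and X.~M. Li, ``Very tight capacity bounds for MIMO-correlated Rayleigh-fading channels,'' \emph{IEEE Trans. Wireless Commun.}, vol.~4, no.~2, 2005.

\bibitem{Barvinok} A.~Barvinok, ``Polynomial time algorithms to approximate permanents and mixed discriminants within a simply exponential factor,'' \emph{Random Structures \& Algorithms}, vol.~14, no.~1, 1999.

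\bibitem{CGE} Y.~Chen, A.~J. Goldsmith, and Y.~C. Eldar, ``Backing off from infinity: Performance bounds via concentration of spectral measure for random MIMO channels,'' arXiv:1312.2574, 2013.

\bibitem{HaninPaouris} B.~Hanin and G.~Paouris, ``Non-asymptotic results for singular values of Gaussian matrix products,'' arXiv:2005.08899, 2020.

\bibitem{AJ} O.~Arizmendi and S.~G.~G. Johnston, ``Free probability via entropic optimal transport,'' arXiv:2309.12196, 2023.

\bibitem{JKM} J.~Jalowy, Z.~Kabluchko, and A.~Marynych, ``Zeros and exponential profiles of polynomials I: Limit distributions, finite free convolutions and repeated differentiation,'' arXiv:2504.11593, 2025.

\bibitem{Telatar} E.~Telatar, ``Capacity of multi-antenna Gaussian channels,'' \emph{Eur. Trans. Telecommun.}, vol.~10, no.~6, 1999.

\bibitem{Goodman} N.~R. Goodman, ``The distribution of the determinant of a complex Wishart distributed matrix,'' \emph{Ann. Math. Statist.}, vol.~34, no.~1, 1963.

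\bibitem{Darroch} J.~N. Darroch, ``On the distribution of the number of successes in independent trials,'' \emph{Ann. Math. Statist.}, vol.~35, no.~3, 1964.

\bibitem{Chen} L.~H.~Y. Chen, ``Poisson approximation for dependent trials,'' \emph{Ann. Probab.}, vol.~3, no.~3, 1975.

\end{thebibliography}

\end{document}
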